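\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\PV}{\mathbb{V}}
\newcommand{\PS}{\mathbb{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Eigenvariety of Nonnegative Tensors via a Maximum Principle]
{The Module Structure of the Eigenvariety of Nonnegative Tensors via a Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
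Let $\A$ be a nonnegative weakly irreducible tensor of order $m$ with symmetric support.
Fan, Bao and Huang proved that the eigenvectors of $\A$ for the spectral radius, taken up to scalars,
form a $\Z_m$-module which can be read off from the incidence matrix of $\A$.
We give a short proof which assumes no Perron--Frobenius theory and uses no diagonal similarity of tensors.
A compactness argument produces one positive eigenvector, and division by it turns the eigenvalue equations into mean value equations.
A single maximum principle then yields the spectral radius, the moduli and phases of the eigenvectors, and the incidence equations together.
It applies to all eigenvalues of largest modulus.
\end{abstract}

\maketitle

\section{Introduction}
Write $[n]=\{1,\ldots,n\}$.
By a \emph{tensor} of order $m\ge2$ and dimension $n$ we mean an array $\A=(a_{i_1\ldots i_m})$ of complex numbers indexed by $[n]^m$.
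Following Lim \cite{Lim} and Qi \cite{Qi}, we call a nonzero $\x\in\C^n$ an \emph{eigenvector} of $\A$ for the \emph{eigenvalue} $\la$ if
\begin{equation}\label{eig}
(\A\x^{m-1})_i:=\sum_{i_2,\ldots,i_m\in[n]}a_{ii_2\ldots i_m}x_{i_2}\cdots x_{i_m}=\la x_i^{m-1},\qquad i\in[n].
\end{equation}
The \emph{spectral radius} $\rho(\A)$ is the largest modulus of an eigenvalue.
The \emph{spectrum} lists the eigenvalues with their algebraic multiplicities,
and $\A$ is \emph{spectral $\ell$-symmetric} \cite{FHBZL} if multiplication by $e^{2\pi\ii/\ell}$ preserves its spectrum.
The multiplicities will play no role here.

The solutions of (\ref{eig}) in $\mathbb{P}^{n-1}$ form the \emph{projective eigenvariety} $\PV_\la=\PV_\la(\A)$.
For a nonnegative irreducible matrix, $\PV_{\rho(\A)}$ is a single point, but for $m\ge3$ it can be larger.
Fan, Bao and Huang \cite[Theorem 3.4]{FBH} determined it when $\A$ is nonnegative, combinatorial symmetric and weakly irreducible.
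They showed that multiplication of phases makes $\PV_{\rho(\A)}$ a $\Z_m$-module isomorphic to
\[
\PS_0=\{\phi\in\Z_m^n: B_\A\phi=0,\ \phi_1=0\},
\]
where $B_\A$ is the incidence matrix of $\A$.
If $\A$ is spectral $\ell$-symmetric, the projective eigenvarieties of the eigenvalues $\rho(\A)e^{2\pi\ii j/\ell}$ are cosets of this module.

Their proof starts from the Perron--Frobenius theorem of Friedland, Gaubert and Han \cite{FGH} and from two results of Yang and Yang \cite{YY}.
The first of these identifies the moduli of the entries of an eigenvector, and the second converts the phases into a diagonal similarity of tensors.
The resulting diagonal matrices form a group, whose exponent is shown to divide $m$ (see also \cite{FHBZL}).
This group is then identified, by two separate maps, with the eigenvectors and with the solutions of the incidence equations.
The recent account in \cite[Section 2]{Fan} follows the same route.
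This raises the question of \emph{whether the module can be obtained directly from the equations \textup{(\ref{eig})}.}

We show that it can.
Divide an eigenvector entrywise by a positive eigenvector, and call the quotient $\z$.
Multiplied by $z_i$, the $i$-th equation takes the form
\[
\omega z_i^m=\text{a weighted average of the monomials $\z^e$ over the edges $e$ containing $i$},
\]
where $\omega$ is the ratio of the two eigenvalues.
If $|\omega|\ge1$ and $|z_i|$ is maximal, all terms of this average must be equal.
The same monomial $\z^e$ occurs at every vertex of $e$, so the equalities spread to all vertices.
After scaling they say that $z_i^m=1$ and $\z^e=\omega$, which is the theorem in multiplicative notation.

The ideas used have earlier sources.
Yang and Yang \cite{YY} rescale by the positive eigenvector and apply a maximum principle to the moduli; see the appendix of \cite{FBH}.
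The closest precedent for our Lemma \ref{max} is the description by Hu and Qi \cite{HQ} of the eigenvectors for the zero eigenvalue
of the Laplacian and signless Laplacian tensors of a hypergraph.
The lemma is a weighted form of their argument, with an unknown $\omega$ in place of $\pm1$.
For adjacency tensors of hypergraphs, Zheng \cite[Section 3]{Zheng} obtains the phases from equality in the triangle inequality,
after quoting \cite{FGH,YY} for the moduli.
Our point is that one maximum principle, applied to the complex vector itself, replaces all the stages listed above.
It needs only the existence of some positive eigenvector, which has a short elementary proof.

Section 2 contains that proof and fixes the notation.
In Section 3 we prove the theorem of Fan, Bao and Huang and deduce the cyclic decomposition of the module.
Section 4 specializes to hypergraphs, and Section 5 discusses the role of symmetry.

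\section{Preliminaries}
We assume $n\ge2$ throughout, since for $n=1$ both $\PV_{\rho(\A)}$ and $\PS_0$ are single points.
An all-one vector of any size is denoted by $\one$.

\subsection{Positive eigenvectors of nonnegative tensors}
Call $(i,j)$ an \emph{arc} of $\A$ if $j\in\{i_2,\ldots,i_m\}$ for some nonzero entry $a_{ii_2\ldots i_m}$.
The tensor is \emph{weakly irreducible} if its arcs form a strongly connected digraph on $[n]$,
that is, if every nonempty proper subset of $[n]$ has an arc leaving it.

The next statement is contained in \cite{FGH}.
We prove it by the classical Collatz--Wielandt method \cite{Wie}.
The use of strong connectivity to bound a sublevel set follows Gaubert and Gunawardena \cite{GG}.

\begin{lem}\label{pos}
A nonnegative weakly irreducible tensor $\A$ has a positive eigenvector $\vv$ for some eigenvalue $\mu>0$.
\end{lem}

\begin{proof}
For positive $\x$ put $R_i(\x)=(\A\x^{m-1})_i/x_i^{m-1}$ and $R(\x)=\max_iR_i(\x)$.
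These functions are positive, continuous and invariant under scaling of $\x$.
Let $K=\{\x:\min_ix_i=1,\ R(\x)\le R(\one)\}$, and let $a$ be the least positive entry of $\A$.
For $\x\in K$ and each arc $(i,j)$,
\[
ax_j\le(\A\x^{m-1})_i\le R(\one)\,x_i^{m-1}.
\]
Every index is reached along at most $n-1$ arcs from an index where $\x$ equals $1$, so the closed set $K$ is bounded.
Hence $R$ attains its minimum $\mu>0$ over all positive vectors.

Choose a minimizer $\vv$ for which $T=\{i:R_i(\vv)=\mu\}$ has the fewest elements.
If $T\ne[n]$, take an arc $(i,j)$ with $i\in T$ and $j\notin T$, and decrease $v_j$ slightly.
Then $R_j$ stays below $\mu$, no other $R_k$ increases, and $R_i$ drops below $\mu$.
This gives a minimizer with a smaller $T$, a contradiction.
So $T=[n]$, as required.
\end{proof}

\subsection{Edges and incidence matrix}
A tensor $\A$ is \emph{combinatorial symmetric} if permuting the indices of a nonzero entry always gives a nonzero entry.
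Its \emph{edges} are then the multisets $e=\{i_1,\ldots,i_m\}$ with $a_{i_1\ldots i_m}\ne0$, and $E(\A)$ denotes the set of edges.
Let $b_{e,i}$ be the multiplicity of $i$ in $e$, and write $\x^e=x_{i_1}\cdots x_{i_m}$.
The \emph{incidence matrix} is $B_\A=(b_{e,i})$, regarded over $\Z_m$.
For $t\in\Z_m$ put
\[
\PS_t=\{\phi\in\Z_m^n:B_\A\phi=t\one,\ \phi_1=0\}.
\]
Thus $\PS_0$ is a submodule of $\Z_m^n$, and every nonempty $\PS_t$ is a coset of it.

\section{Eigenvariety associated with eigenvalues of largest modulus}
In this section $\A$ is nonnegative, combinatorial symmetric and weakly irreducible.
Fix $\vv$ and $\mu$ as in Lemma \ref{pos}, with $v_1=1$.
For $\y\in\C^n$ define $\z$ by $y_i=v_iz_i$.
Collecting equal monomials, we have
\[
\frac{y_i(\A\y^{m-1})_i}{\mu v_i^m}=\sum_{e\ni i}p_{i,e}\,\z^e,
\qquad
p_{i,e}:=\frac{\vv^e}{\mu v_i^m}\sum_{\substack{i_2,\ldots,i_m\\ \{i,i_2,\ldots,i_m\}=e}}a_{ii_2\ldots i_m}.
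\]
By combinatorial symmetry, $p_{i,e}>0$ for \emph{every} vertex $i$ of an edge $e$.
Taking $\y=\vv$ gives $\sum_{e\ni i}p_{i,e}=1$.
So an eigenvector $\y$ for the eigenvalue $\mu\omega$ satisfies the mean value equations
\begin{equation}\label{mean}
\omega z_i^m=\sum_{e\ni i}p_{i,e}\,\z^e,\qquad i\in[n].
\end{equation}
Conversely, a solution of (\ref{mean}) without zero entries gives such an eigenvector.

\begin{lem}\label{max}
Let $\omega\in\C$ with $|\omega|\ge1$.
Up to scalars, the eigenvectors of $\A$ for $\mu\omega$ are exactly the vectors $(v_1z_1,\ldots,v_nz_n)$ with $z_1=1$ and
\begin{equation}\label{roots}
z_i^m=1\ \text{ for all } i\in[n],\qquad \z^e=\omega\ \text{ for all } e\in E(\A).
\end{equation}
\end{lem}

\begin{proof}
As (\ref{roots}) implies (\ref{mean}), these vectors are eigenvectors.
Conversely, scale a given eigenvector so that an entry of $\z$ of largest modulus equals $1$.
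At any vertex $i$ with $|z_i|=1$, equation (\ref{mean}) gives
\[
\sum_{e\ni i}p_{i,e}\,|\z^e-\omega z_i^m|^2=\sum_{e\ni i}p_{i,e}\,|\z^e|^2-|\omega|^2\le0,
\]
and therefore
\begin{equation}\label{equal}
\z^e=\omega z_i^m\qquad\text{whenever } i\in e \text{ and } |z_i|=1.
\end{equation}

The set $U=\{i:z_i^m=1\}$ is nonempty.
If an edge $e$ meets $U$, then $\z^e=\omega$ by (\ref{equal}).
Since $|\omega|\ge1$ and no factor of $\z^e$ has modulus above $1$, every $j\in e$ has $|z_j|=1$.
Now (\ref{equal}) at $j$ reads $\omega=\omega z_j^m$, so $j\in U$.
Thus no arc leaves $U$.
Hence $U=[n]$, and (\ref{roots}) holds.
Finally, dividing $\z$ by the $m$-th root of unity $z_1$ preserves (\ref{roots}).
\end{proof}

Let $\zeta=e^{2\pi\ii/m}$, and for $\phi\in\Z_m^n$ define
\[
\Theta(\phi)=(v_1\zeta^{\phi_1},\ldots,v_n\zeta^{\phi_n}).
\]
We represent a point of $\mathbb{P}^{n-1}$ without zero coordinates by the vector with first entry $1$.
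On such vectors the \emph{quasi-Hadamard product} of \cite{FBH} is given by
\[
(\y\circ\y')_i=\frac{y_i}{|y_i|}\,\frac{y'_i}{|y'_i|}\,v_i .
\]
The main theorem is now a restatement of Lemma \ref{max}.

\begin{thm}[{\cite[Theorem 3.4]{FBH}}]\label{main}
Let $\A$ be a nonnegative combinatorial symmetric weakly irreducible tensor of order $m$, and let $\rho=\rho(\A)$.
\begin{enumerate}
\item We have $\rho=\mu$, and every eigenvalue of modulus $\rho$ has the form $\rho\zeta^t$.
For each $t\in\Z_m$, the map $\Theta$ is a bijection from $\PS_t$ onto $\PV_{\rho\zeta^t}$ \textup{(}both may be empty if $t\ne0$\textup{)}.

\item $(\PV_\rho,\circ)$ is a $\Z_m$-module, and $\Theta:\PS_0\to\PV_\rho$ is an isomorphism of $\Z_m$-modules.

\item Suppose that $\A$ is spectral $\ell$-symmetric, and put $\la_j=\rho e^{2\pi\ii j/\ell}$ for $0\le j<\ell$.
Then $\ell\mid m$, and $\bigcup_j\PV_{\la_j}$ is a $\Z_m$-module under $\circ$ in which each $\PV_{\la_j}=\Theta(\PS_{mj/\ell})$ is a coset of $\PV_\rho$.
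\end{enumerate}
For prime $m$, therefore, $\PV_\rho$ is a vector space and each $\PV_{\la_j}$ is an affine space over the field $\Z_m$.
\end{thm}

\begin{proof}
(1) If $\mu\omega$ is an eigenvalue with $|\omega|\ge1$, then $\omega$ is a product of $m$-th roots of unity by (\ref{roots}).
As $\mu$ is itself an eigenvalue, the first sentence follows.
For $\omega=\zeta^t$, the conditions of Lemma \ref{max} say that $z_i=\zeta^{\phi_i}$ for a unique $\phi\in\Z_m^n$,
that $\phi_1=0$, and that $\zeta^{(B_\A\phi)_e}=\zeta^t$ for all edges $e$.
The last two conditions mean that $\phi\in\PS_t$.

(2) The bijection in (1) satisfies $\Theta(\phi+\psi)=\Theta(\phi)\circ\Theta(\psi)$.

(3) By spectral symmetry each $\la_j$ is an eigenvalue.
So (1) shows that $\ell\mid m$ and that each $\PS_{mj/\ell}$ is nonempty, hence a coset of $\PS_0$.
The union of these cosets is a submodule of $\Z_m^n$, because the multiples of $m/\ell$ form a subgroup of $\Z_m$.
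Now apply $\Theta$ as in (2).
\end{proof}

In particular, $\vv=\Theta(0)$ is the only positive point of $\PV_\rho$.
So it is the Perron vector with which $\circ$ is defined in \cite{FBH}.

The cardinality $s(\A)$ and the composition length $\gamma(\A)$ of the module $\PV_\rho$ are the
\emph{stabilizing index} and the \emph{stabilizing dimension} of $\A$.
Let $d_1\mid\cdots\mid d_r$ be the nonzero diagonal entries of the Smith normal form of $B_\A$ over $\Z_m$,
written as positive divisors of $m$ less than $m$.
Let $\cl(d)$ be the number of prime factors of $d$ counted with multiplicity, which is the composition length of $\Z_d$.

\begin{cor}[{\cite[Theorem 3.6]{FBH}}]\label{smith}
We have $1\le r\le n-1$ and
\[
\PV_\rho\cong\Z_{d_1}\oplus\cdots\oplus\Z_{d_r}\oplus\Z_m^{\,n-1-r}.
\]
Hence $s(\A)=m^{n-1-r}d_1\cdots d_r$ is a proper divisor of $m^{n-1}$, and
\[
\gamma(\A)=\sum_{i=1}^r\cl(d_i)+(n-1-r)\cl(m)<(n-1)\cl(m).
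\]
\end{cor}

\begin{proof}
Some edge has two distinct vertices, so $B_\A\ne0$ over $\Z_m$ and $r\ge1$.
As $B_\A\one=0$, we have $\ker B_\A=\PS_0\oplus\Z_m\one$.
Computing this kernel from the Smith normal form, we get
\[
\PS_0\oplus\Z_m\cong\Z_{d_1}\oplus\cdots\oplus\Z_{d_r}\oplus\Z_m^{\,n-r}.
\]
The invariant factors of the abelian group on the left are those of $\PS_0$ followed by $m$.
Invariant factors are unique and all $d_i<m$.
So $n-r\ge1$, and $\PS_0$ is obtained from the right side by removing one summand $\Z_m$.
Theorem \ref{main}(2) completes the proof.
\end{proof}

\begin{rmk}
In \cite{FBH}, $s(\A)$ is first defined as the number of invertible matrices $D=\diag(z_1,\ldots,z_n)$ with $z_1=1$ and $\A=D^{-(m-1)}\A D$.
Entrywise, this equation says that $\z^e=z_i^m$ whenever $i\in e$.
For $\omega=1$ this condition follows from (\ref{roots}) and implies (\ref{mean}).
So the two definitions agree by Lemma \ref{max}.
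\end{rmk}

\section{Application to hypergraphs}
Let $G$ be a connected $m$-uniform hypergraph on $[n]$.
Its \emph{adjacency tensor} $\A(G)$ \cite{CD} has the entry $1/(m-1)!$ at each ordering of an edge of $G$, and zeros elsewhere.
This tensor is nonnegative, symmetric and weakly irreducible, and its edges are those of $G$.
So Theorem \ref{main}(1) takes the following form.

\begin{cor}
Let $\rho$ be the spectral radius of $\A(G)$, and let $t\in\Z_m$.
Up to scalars, the eigenvectors of $\A(G)$ for $\rho\zeta^t$ correspond bijectively to the labelings $\phi:[n]\to\Z_m$
with $\phi_1=0$ whose sum over every edge is $t$.
\end{cor}

For example, if $G$ is a single edge, then each $\rho\zeta^t$ has $m^{m-2}$ eigenvectors up to scalars.
The labelings with $t=m/2$ are odd-colorings.
So we also recover the result of Nikiforov \cite{Nik} that $-\rho$ is an eigenvalue of $\A(G)$ if and only if $m$ is even and $G$ is odd-colorable.

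\section{Remark}
Combinatorial symmetry was used only to make the monomial $\z^e$ occur with positive weight at every vertex of $e$.
This is what allows (\ref{equal}) to be applied at two vertices of one edge, and it is the source of the modulus $m$.
It cannot be dropped.
Take $m=3$ and $n=2$, with $a_{122}=a_{211}=1$ and all other entries zero.
This tensor is nonnegative and weakly irreducible, and (\ref{eig}) reads $x_2^2=\la x_1^2$, $x_1^2=\la x_2^2$.
Hence $\rho(\A)=1$, and $\PV_1$ consists of the two points $(1,\pm1)$, so it is not a $\Z_3$-module.
For every nonnegative weakly irreducible tensor, however, $\PV_{\rho(\A)}$ is still a finite abelian group \cite{FHB}.

\begin{thebibliography}{99}

\bibitem{CD} J. Cooper and A. Dutle,
Spectra of uniform hypergraphs,
\emph{Linear Algebra Appl.} 436 (2012), 3268--3292.

\bibitem{Fan} Y.-Z. Fan,
The multiplicity of eigenvalues of nonnegative tensors and hypergraphs,
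arXiv:2410.20830.

\bibitem{FBH} Y.-Z. Fan, Y.-H. Bao and T. Huang,
Eigenvariety of nonnegative symmetric weakly irreducible tensors associated with spectral radius and its application to hypergraphs,
\emph{Linear Algebra Appl.} 564 (2019), 72--94; arXiv:1707.07414.

\bibitem{FHB} Y.-Z. Fan, T. Huang and Y.-H. Bao,
The dimension of eigenvariety of nonnegative tensors associated with spectral radius,
\emph{Proc. Amer. Math. Soc.} 150 (2022), 2287--2299; arXiv:1710.04079.

\bibitem{FHBZL} Y.-Z. Fan, T. Huang, Y.-H. Bao, C.-L. Zhuan-Sun and Y.-P. Li,
The spectral symmetry of weakly irreducible nonnegative tensors and connected hypergraphs,
\emph{Trans. Amer. Math. Soc.} 372 (2019), 2213--2233; arXiv:1704.08799.

\bibitem{FGH} S. Friedland, S. Gaubert and L. Han,
Perron--Frobenius theorem for nonnegative multilinear forms and extensions,
\emph{Linear Algebra Appl.} 438 (2013), 738--749.

\bibitem{GG} S. Gaubert and J. Gunawardena,
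The Perron--Frobenius theorem for homogeneous, monotone functions,
\emph{Trans. Amer. Math. Soc.} 356 (2004), 4931--4950.

\bibitem{HQ} S. Hu and L. Qi,
The eigenvectors associated with the zero eigenvalues of the Laplacian and signless Laplacian tensors of a uniform hypergraph,
\emph{Discrete Appl. Math.} 169 (2014), 140--151.

\bibitem{Lim} L.-H. Lim,
Singular values and eigenvalues of tensors: a variational approach,
\emph{Proc. IEEE CAMSAP} (2005), 129--132.

\bibitem{Nik} V. Nikiforov,
Hypergraphs and hypermatrices with symmetric spectrum,
\emph{Linear Algebra Appl.} 519 (2017), 1--18; arXiv:1605.00709.

\bibitem{Qi} L. Qi,
Eigenvalues of a real supersymmetric tensor,
\emph{J. Symbolic Comput.} 40 (2005), 1302--1324.

\bibitem{Wie} H. Wielandt,
Unzerlegbare, nicht negative Matrizen,
\emph{Math. Z.} 52 (1950), 642--648.

\bibitem{YY} Y. Yang and Q. Yang,
On some properties of nonnegative weakly irreducible tensors,
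arXiv:1111.0713.

\bibitem{Zheng} Y.-N. Zheng,
On two conjectures in spectral hypergraph theory,
arXiv:2601.04514.

\end{thebibliography}
\end{document}
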